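\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}
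\title{Strong minimizers and dense jump sets\\
for the Mumford--Shah functional\\
with measurable coefficients
\footnote{{\bf 2020 Mathematics Subject Classification}: 49Q20, 49J45, 35J15, 74R10.
\hfill \break {\it Keywords\,}: free discontinuity problem, special function of bounded variation,
measurable coefficients, strong minimizer, ellipticity ratio, Baire category
}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the existence theorem of De Giorgi, Carriero, and Leaci remains true for the
Mumford--Shah functional with a measurable coefficient matrix, taking values in a given compact set
of positive definite matrices. Strong minimizers exist for all such coefficients and all data if and
only if the solutions of the associated linear equations obey a uniform H\"older estimate with
exponent $1/2$. Otherwise, for a generic coefficient and a generic continuous datum, every weak
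minimizer has a dense jump set. In the plane the theorem holds exactly when the ellipticity ratio
is at most $4$, and for isotropic coefficients exactly when it is at most $3+2\sqrt2$.
\end{abstract}

\section{Introduction}

Variational models of image segmentation and brittle fracture balance a bulk energy against the area
of an unknown closed set. Given a bounded open set $\Om\subset\R^n$, a datum $g\in L^\infty(\Om)$, and a
uniformly elliptic symmetric matrix field $A$, a basic problem of this kind is to minimize
\begin{equation}\label{eq:strong}
\cG_{A,g}(K,u):=\int_{\Om\setminus K}A\nabla u\cdot\nabla u\,dx+\beta\Hn(K)
+\gamma\int_{\Om\setminus K}(u-g)^2\,dx
\end{equation}
over relatively closed sets $K\subset\Om$ and functions $u\in W^{1,2}(\Om\setminus K)$; the notation is
explained in Section \ref{sec:definitions}. For $A=I$ this is the functional of Mumford and Shah
\cite{MS}. For variable $A$, the first two terms form the fracture energy of a heterogeneous body in
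antiplane shear, see \cite{FM}.

Minimizers of \eqref{eq:strong} are called \emph{strong}. They are found by first minimizing over special
functions of bounded variation, with the jump set $J_u$ in place of $K$. The resulting \emph{weak}
minimizers exist for every measurable $A$. For $A=I$, De Giorgi, Carriero, and Leaci \cite{DCL} proved
that their jump sets are essentially closed, that is,
\begin{equation}\label{eq:closed}
\Hn(\Om\cap\overline{J_u}\setminus J_u)=0,
\end{equation}
and this gives a strong minimizer. Their theorem is the starting point of the regularity theory,
see \cite{AFP}, and \cite{Dea,OAI} for the recently announced proofs of the planar Mumford--Shah
conjecture. Other proofs of \eqref{eq:closed} are given in \cite{BL,DMS,DF}. The result has been extended to
anisotropic energies \cite{FF,FMT}, to nonstandard growth \cite{LSSV1,LSSV2}, and to linearized
elasticity \cite{CCI,CFI,FLS}. As far as we know, none of this work covers a bulk energy that is merely
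measurable in $x$, as it is for a general mixture of two materials, and it has remained open whether
the theorem is true in that generality.

Here we show that it is not, and we identify the exact range in which it holds. The deciding property
is the scale-invariant $C^{0,1/2}$ estimate for the linear equation $\dive(A\nabla v)=0$.
In Theorem \ref{thm:closed} we prove that this estimate implies \eqref{eq:closed}. In the other direction,
Theorem \ref{thm:fixed} shows that for generic data, $\overline{J_u}$ contains every point at which
some local solution fails to be $1/2$-H\"older continuous. If $A$ ranges over all measurable fields with values
in a compact set of matrices, we obtain a dichotomy in every dimension: either the estimate holds
uniformly and strong minimizers always exist, or for a generic pair $(A,g)$ every weak minimizer has a
jump set that is dense in $\Om$, and there is no strong minimizer. This is Theorem \ref{thm:dichotomy}.

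In the plane the sharp H\"older exponents are known from the work of Piccinini and Spagnolo \cite{PS},
and so the dichotomy becomes explicit. For coefficients with eigenvalues in $[\lambda,\Lambda]$, the
theorem of De Giorgi, Carriero, and Leaci holds if and only if $\Lambda/\lambda\le4$. For isotropic
coefficients, and also for mixtures of the two phases $\lambda I$ and $\Lambda I$, it holds if and only if
$\Lambda/\lambda\le3+2\sqrt2$; see Theorem \ref{thm:plane}. Example \ref{ex:explicit} gives, for each ratio
greater than $4$, an explicit coefficient for which even the datum $g(x)=x_1$ has no strong minimizer.
For $n\ge3$ we only obtain bounds for the critical ratio.

The closest earlier work is the study of crack initiation by Chambolle, Giacomini, and Ponsiglione
\cite{CGP}. They showed in the plane that an elastic state cracks at a point where its energy in balls
of radius $r$ is much larger than $r$, and that it is stable against suitable small cracks if this
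energy decays with a higher power of $r$. They also observed the role of the ratio $4$ in this
alternative. We use their idea of bounding the energy released by a crack by means of a Morrey estimate
for the uncracked state.

The usual proof of \eqref{eq:closed} shows that a small scaled energy decays. At the exponent $1/2$ it
need not decay at all. We measure instead the distance from $u$ to solutions of the linear equation
with small Morrey norm, and show that this distance decays. The main tool here is a Sobolev
approximation theorem of Cagnetti, Chambolle, and Scardia \cite{CCS}. For the negative results we cut
off a singular solution in such a way that its source term is bounded and can be absorbed into the datum.

\section{Definitions and notation}\label{sec:definitions}

We fix $n\ge2$, a nonempty bounded open set $\Om\subset\R^n$, and numbers $\beta,\gamma>0$ and
$0<\lambda\le\Lambda$. The letter $C$ stands for constants depending only on $n,\lambda,\Lambda,\beta$.
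Balls are open; we write $B_t:=B(0,t)$, and $tB:=B(x,tr)$ if $B=B(x,r)$. The Lebesgue measure of a set
$D$ is $|D|$, and its perimeter in $\R^n$ is $P(D)$. A subset of a complete metric space is
\emph{residual} if its complement is a countable union of nowhere dense sets. Residual sets are dense.

Let $\cM(\lambda,\Lambda)$ be the set of symmetric $n\times n$ matrices with eigenvalues in
$[\lambda,\Lambda]$. A \emph{coefficient} is a measurable map $A\colon\Om\to\cM(\lambda,\Lambda)$. For a
nonempty compact set $\cS\subset\cM(\lambda,\Lambda)$, we denote by $\cA(\cS)$ the set of coefficients with
values in $\cS$. It is a complete metric space in the $L^1$ distance.

Weak solutions of $\dive(A\nabla v)=0$ are called \emph{$A$-harmonic}. We use the standard facts about
the equation $-\dive(A\nabla v)=f$ with $f\in L^\infty$: continuity of solutions, the $L^\infty$ bound for
the Dirichlet problem, and, for $f=0$, Caccioppoli's inequality and the interior bound of $\sup|v|$ by the
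average of $|v|$; see \cite[Chapter 8]{GT} and \cite[Theorem 4.1]{HL}. By a theorem of Meyers
\cite{Me}, there is an exponent $q=q(n,\lambda,\Lambda)\in(2,2n/(n-1)]$ such that for every ball $B$ and
every $Y\in L^q(B;\R^n)$, the solution $\zeta\in W_0^{1,2}(B)$ of $\dive(A\nabla\zeta)=\dive Y$ satisfies
\begin{equation}\label{eq:meyers}
\Vert\nabla\zeta\Vert_{L^q(B)}\le C\Vert Y\Vert_{L^q(B)}.
\end{equation}

\begin{definition}\label{def:decay}
A coefficient $A$ satisfies the \emph{decay condition} in an open set $U\subset\Om$, with constant
$C_0\ge1$, if
\begin{equation}\label{eq:decay}
\int_{B(x,r)}|\nabla v|^2\,dy\le C_0\Big(\frac rR\Big)^{n-1}\int_{B(x,R)}|\nabla v|^2\,dy
\end{equation}
whenever $B(x,R)\subset U$, $0<r<R$, and $v\in W^{1,2}(B(x,R))$ is $A$-harmonic. The set $\cS$ is
\emph{$\frac12$-regular} if all $A\in\cA(\cS)$ satisfy the decay condition in $\Om$ with a common constant.
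\end{definition}

By Morrey's lemma and Caccioppoli's inequality, the decay condition is equivalent to the
scale-invariant interior $C^{0,1/2}$ estimate. By translation and dilation, $\frac12$-regularity does not
depend on $\Om$.

For the space $\SBV(\Om)$ we refer to \cite{AFP}. The approximate gradient of $u\in\SBV(\Om)$ is
$\nabla u$, its jump set is $J_u$, and we let $K_u:=\Om\cap\overline{J_u}$. For Borel sets $D\subset\Om$, define
\[
E_A(u,D):=\int_DA\nabla u\cdot\nabla u\,dx+\beta\Hn(J_u\cap D).
\]
Given $g\in L^\infty(\Om)$, a \emph{weak minimizer} for $(A,g)$ is a minimizer in $\SBV(\Om)$ of
\[
\cF_{A,g}(u):=E_A(u,\Om)+\gamma\int_\Om(u-g)^2\,dx,
\]
and a \emph{strong minimizer} for $(A,g)$ is a minimizer of \eqref{eq:strong}.

Ambrosio's compactness theorem \cite[Theorems 4.7 and 4.8]{AFP} states that if $(u_j)\subset\SBV(\Om)$ is
bounded in $L^\infty(\Om)$ and $E_I(u_j,\Om)$ is bounded, then along a subsequence
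\begin{equation}\label{eq:compactness}
u_j\to u\ \text{ and }\ \nabla u_j\rightharpoonup\nabla u\ \text{ in }L^2,\qquad
\Hn(J_u)\le\liminf_{j\to\infty}\Hn(J_{u_j})
\end{equation}
for some $u\in\SBV(\Om)$. Suppose that $\Vert g\Vert_{L^\infty}\le M$. Truncation at the levels $\pm M$
increases no term of $\cF_{A,g}$ or $\cG_{A,g}$, and strictly decreases the last term unless $|u|\le M$.
Hence weak minimizers exist, and all weak and strong minimizers are bounded by $M$.

If a weak minimizer $u$ has $\Hn(J_u\cap B)=0$ for a ball $B\subset\Om$, then $u\in W^{1,2}(B)$ and
$\dive(A\nabla u)=\gamma(u-g)$ in $B$, and so $u$ is continuous there. Thus for weak minimizers,
\begin{equation}\label{eq:no jump}
\Hn(J_u\cap B)=0\iff u\in W^{1,2}(B)\iff K_u\cap B=\emptyset.
\end{equation}

For $\mu\ge0$, we call $u\in\SBV(\Om)$ a \emph{$\mu$-minimizer} if $E_A(u,\Om)<\infty$ and
\begin{equation}\label{eq:almost min}
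E_A(u,\overline B)\le E_A(w,\overline B)+\mu r^n
\end{equation}
for every ball $B=B(x,r)$ with $\overline B\subset\Om$ and every $w\in\SBV(\Om)$ that equals $u$ outside $B$.
Comparison with the truncation of $w$ shows that every weak minimizer is a $\mu$-minimizer with
$\mu=4\gamma M^2|B_1|$. Choosing $w=0$ in $B$, we find that weak minimizers satisfy
\begin{equation}\label{eq:upper}
\int_{B(x,r)}|\nabla u|^2\,dy\le C_1r^{n-1}\quad\text{whenever }\overline{B(x,r)}\subset\Om,
\end{equation}
where $C_1=C_1(M):=\lambda^{-1}|B_1|(n\beta+4\gamma M^2\diam\Om)$.

\section{Essentially closed jump sets}\label{sec:closed}

The aim of this section is to derive \eqref{eq:closed} from the decay condition.

We begin with three auxiliary results. The first relates the two formulations of the problem.
The approximation in its proof is taken from \cite{BCP}.

\begin{lemma}\label{lem:weak strong}
Let $A$ be a coefficient and let $g\in L^\infty(\Om)$. Then $\inf\cG_{A,g}=\min\cF_{A,g}$.
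If a weak minimizer $u$ satisfies \eqref{eq:closed}, then $(K_u,u)$ is a strong minimizer.
If $(K,u)$ is a strong minimizer, then $u$ is a weak minimizer and $K_u\subset K$.
\end{lemma}

\begin{proof}
If $\cG_{A,g}(K,u)<\infty$ and $u$ is bounded, then $u\in\SBV(\Om)$ and $\Hn(J_u\setminus K)=0$ by
\cite[Proposition 4.4]{AFP}. Therefore $\cF_{A,g}(u)\le\cG_{A,g}(K,u)$, and by truncation
$\min\cF_{A,g}\le\inf\cG_{A,g}$.

For the reverse inequality, let $u$ be a weak minimizer, and let $u_j$ minimize
$w\mapsto E_I(w,\Om)+j\int_\Om(w-u)^2\,dx$ in $\SBV(\Om)$. By \cite{DCL}, each $u_j$ satisfies
\eqref{eq:closed}. Comparing $u_j$ with $u$, we get $u_j\to u$ in $L^2(\Om)$ and
$E_I(u_j,\Om)\le E_I(u,\Om)$. Both terms of $E_I$ are lower semicontinuous by \eqref{eq:compactness}, so both
converge. It follows that $\nabla u_j\to\nabla u$ strongly in $L^2$, and that
$\cG_{A,g}(K_{u_j},u_j)\to\cF_{A,g}(u)$.

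The other two claims follow from the equality of the infima and \eqref{eq:no jump}.
\end{proof}

The next lemma is the scalar form of a result in \cite{CCS}.

\begin{lemma}\label{lem:replacement}
Let $\phi\in\SBV(B_1)$ with $\nabla\phi\in L^2$ and $m:=\Hn(J_\phi)<\infty$. Then there are a Borel set
$\omega\subset B_1$ and a function $\psi\in W^{1,2}(B_1)$ such that $\psi=\phi$ a.e.\ in $B_1\setminus\omega$ and
\[
P(\omega)\le Cm,\qquad|\omega|\le Cm^{n/(n-1)},\qquad
\Vert\nabla\psi\Vert_{L^2(B_1)}\le C\Vert\nabla\phi\Vert_{L^2(B_1)}.
\]
\end{lemma}

\begin{proof}
Write $e(\cdot)$ for the symmetric part of the gradient. By \cite[Theorem 4.1]{CCS}, for every
$\Phi\in\SBV(B_1;\R^n)$ with $\nabla\Phi\in L^2$ and $\Hn(J_\Phi)<\infty$ there are $\omega\subset B_1$ and
$\Psi\in W^{1,2}(B_1;\R^n)$ such that $\Psi=\Phi$ a.e.\ outside $\omega$, $P(\omega)\le C\Hn(J_\Phi)$, and
$\Vert e(\Psi)\Vert_{L^2}\le C\Vert e(\Phi)\Vert_{L^2}$. We apply this to $\Phi=(\phi,0,\ldots,0)$. The bound for
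$|\omega|$ is then the isoperimetric inequality.

If $|\omega|>|B_1|/2$, then $m\ge1/C$, and we may replace $\omega$ by $B_1$ and take $\psi=0$. Otherwise,
Korn's inequality gives a constant matrix $W$ with
$\Vert\nabla\Psi-W\Vert_{L^2}\le C\Vert\nabla\phi\Vert_{L^2}$. Since $\nabla\Psi=\nabla\Phi$ a.e.\ in
$B_1\setminus\omega$, also $|W|\le C\Vert\nabla\phi\Vert_{L^2}$. We take $\psi$ to be the first component of $\Psi$.
\end{proof}

For a ball $B$ and $Y\in L^2(B;\R^n)$, define the Morrey norm
\[
[Y]_B:=\sup_{y\in\R^n,\ t>0}\Big(t^{1-n}\int_{B\cap B(y,t)}|Y|^2\,dx\Big)^{1/2}.
\]
We need the following consequence of Gustin's boxing inequality \cite{Gu}.

\begin{lemma}\label{lem:boxing}
If $\omega\subset B$ is a Borel set, then $\int_\omega|Y|^2\,dx\le C[Y]_B^2P(\omega)$.
\end{lemma}

\begin{proof}
Each density point of $\omega$ is the center of a ball exactly half of whose volume lies in $\omega$. If $t$
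is the radius of this ball, then by the relative isoperimetric inequality the perimeter of $\omega$ inside it is at
least $t^{n-1}/C$. The $5r$-covering lemma now gives a cover of almost all of $\omega$ by balls
$B(y_i,t_i)$ with $\sum_it_i^{n-1}\le CP(\omega)$, and we sum over these balls.
\end{proof}

Given a $\mu$-minimizer $u$, a ball $B=B(x,r)\subset\Om$, and $v\in W^{1,2}(B)$, we define the \emph{excess}
\[
X(v,B):=r^{1-n}\Big(\int_B|\nabla u-\nabla v|^2\,dy+\Hn(J_u\cap B)\Big).
\]
The following improvement of the excess holds for every coefficient.

\begin{lemma}\label{lem:excess}
There are $\eps_1\in(0,1)$ and $C_2\ge1$, depending only on $n,\lambda,\Lambda,\beta$, with the following
property. Let $u$ be a $\mu$-minimizer, let $B=B(x,r)\subset\Om$, and let $v\in W^{1,2}(B)$ be $A$-harmonic with
\[
[\nabla v]_B^2\le\eps_1\quad\text{and}\quad X:=X(v,B)\le\eps_1.
\]
Then there is an $A$-harmonic function $h\in W^{1,2}(\frac12B)$ such that
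\begin{equation}\label{eq:excess}
r^{1-n}\int_{\frac12B}|\nabla h|^2\,dy\le C_2X\quad\text{and}\quad
X(v+h,\tfrac14B)\le\tfrac14X+C_2\mu r.
\end{equation}
\end{lemma}

\begin{proof}
Replace $u$ by $r^{-1/2}u(x+r\,\cdot)$, likewise $v$, and $A$ by $A(x+r\,\cdot)$. This preserves the excess
and the Morrey norm, and turns $\mu$ into $\mu r$. So we can assume that $B=B_1$.

Applying Lemma \ref{lem:replacement} to $\phi:=u-v$, we get $\omega$ and $\psi$ with
\begin{equation}\label{eq:omega}
P(\omega)\le CX,\qquad|\omega|\le CX^{n/(n-1)},\qquad\int_{B_1}|\nabla\psi|^2\,dy\le CX.
\end{equation}
By Fubini's theorem, there is $\rho\in(1/2,3/4)$ such that the trace of $\psi$ on $\partial B_\rho$ belongs to
$W^{1,2}(\partial B_\rho)$, its tangential gradient has $L^2$ norm at most $CX^{1/2}$, and it agrees with the
outer trace of $\phi$ except on a set of $\Hn$-measure at most $C|\omega|$.

Let $h$ be the $A$-harmonic function in $B_\rho$ with $h-\psi\in W^{1,2}_0(B_\rho)$. The trace of $\psi$
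has an extension $\psi_0\in W^{3/2,2}(B_\rho)$, and by the Sobolev embedding we can arrange that
$\Vert\nabla\psi_0\Vert_{L^{2n/(n-1)}(B_\rho)}\le CX^{1/2}$. Using \eqref{eq:meyers} with $\zeta=h-\psi_0$ and
$Y=-A\nabla\psi_0$, we obtain
\begin{equation}\label{eq:h in Lq}
\Vert\nabla h\Vert_{L^q(B_\rho)}\le CX^{1/2}.
\end{equation}
This implies the first inequality in \eqref{eq:excess}.

Let $w:=v+h$ in $B_\rho$ and $w:=u$ elsewhere. By the choice of $\rho$, we have
$\Hn(J_w\cap\overline{B_\rho})\le C|\omega|$. Write $Z:=\nabla u-\nabla w$. Expanding
$A\nabla u\cdot\nabla u$ in \eqref{eq:almost min} gives
\begin{equation}\label{eq:comparison}
\int_{B_\rho}AZ\cdot Z\,dy+\beta\Hn(J_u\cap B_\rho)\le-2\int_{B_\rho}A\nabla w\cdot Z\,dy+C|\omega|+\mu.
\end{equation}
In $B_\rho$ we have $Z=(\nabla\phi-\nabla\psi)+\nabla(\psi-h)$. The second term does not contribute to the
integral on the right, because $w$ is $A$-harmonic in $B_\rho$ and $\psi-h\in W_0^{1,2}(B_\rho)$. The first
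term vanishes a.e.\ outside $\omega$, and its $L^2$ norm is at most $CX^{1/2}$. Therefore
\[
\Big|\int_{B_\rho}A\nabla w\cdot Z\,dy\Big|
\le CX^{1/2}\big(\Vert\nabla v\Vert_{L^2(\omega)}+\Vert\nabla h\Vert_{L^2(\omega\cap B_\rho)}\big).
\]
Let $\delta:=1/2-1/q$, so that $0<\delta\le1/(2n)$. By Lemma \ref{lem:boxing}, H\"older's inequality,
\eqref{eq:omega}, and \eqref{eq:h in Lq},
\[
\Vert\nabla v\Vert_{L^2(\omega)}\le C\eps_1^{1/2}X^{1/2},\qquad
\Vert\nabla h\Vert_{L^2(\omega\cap B_\rho)}\le C|\omega|^\delta X^{1/2}\le C\eps_1^\delta X^{1/2}.
\]
Moreover, $|\omega|\le C\eps_1^{1/(n-1)}X$. Thus the right-hand side of \eqref{eq:comparison} is at most
$C\eps_1^\delta X+\mu$, and so
\[
X(v+h,B_{1/4})\le C\eps_1^\delta X+C\mu.
\]
It remains to choose $\eps_1$ with $C\eps_1^\delta\le1/4$.
\end{proof}

The decay condition is what allows this step to be repeated indefinitely.

\begin{proposition}\label{prop:eps regularity}
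Suppose that $A$ satisfies the decay condition in $B(x,R)\subset\Om$ with constant $C_0$. There is
$\eps_0=\eps_0(n,\lambda,\Lambda,\beta,C_0)>0$ such that if $u$ is a $\mu$-minimizer and
\[
R^{1-n}E_A(u,B(x,R))+\mu R\le\eps_0,
\]
then $\Hn(J_u\cap B(x,R/2))=0$.
\end{proposition}

\begin{proof}
First note that if the function $h$ of Lemma \ref{lem:excess} is constructed in a ball $B\subset B(x,R)$ of
radius $r$, then
\begin{equation}\label{eq:h morrey}
[\nabla h]_{\frac14B}\le C_3X^{1/2},\quad\text{where }C_3^2:=8^{n-1}C_0C_2.
\end{equation}
Indeed, for $y\in\frac14B$ we have $B(y,r/4)\subset\frac12B$. So by \eqref{eq:excess}, and also
\eqref{eq:decay} when $t<r/4$,
\[
\int_{\frac14B\cap B(y,t)}|\nabla h|^2\,dx\le4^{n-1}C_0C_2Xt^{n-1}\quad\text{for all }t>0.
\]
Any ball of radius $t$ that meets $\frac14B$ lies in a ball of radius $2t$ centered in $\frac14B$, and
\eqref{eq:h morrey} follows.

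Let $\eta:=\eps_1/(16C_3^2)$, and choose $\eps_0$ so that
\[
2^{n-1}\max\{\lambda^{-1},\beta^{-1}\}\eps_0\le\eta\quad\text{and}\quad4C_2\eps_0\le\eta.
\]
Fix $x'\in B(x,R/2)$, and let $r_k:=4^{-k}R/2$ and $B^k:=B(x',r_k)$. We construct $A$-harmonic functions
$v_k\in W^{1,2}(B^k)$, $k\ge0$, such that
\begin{equation}\label{eq:induction}
X(v_k,B^k)\le2^{-k}\eta\quad\text{and}\quad[\nabla v_k]_{B^k}\le C_3\eta^{1/2}\sum_{j=0}^{k-1}2^{-j/2}.
\end{equation}
For $k=0$ we take $v_0=0$. Suppose that \eqref{eq:induction} holds for some $k$. The sum is less than $4$,
so Lemma \ref{lem:excess} applies to $v_k$ in $B^k$. Let $h$ be the resulting function and let
$v_{k+1}:=v_k+h$. Then
\[
X(v_{k+1},B^{k+1})\le2^{-k-2}\eta+C_24^{-k}\eps_0\le2^{-k-1}\eta,
\]
and the second inequality in \eqref{eq:induction} for $k+1$ follows from \eqref{eq:h morrey}.

By \eqref{eq:induction}, we have $r^{1-n}\Hn(J_u\cap B(x',r))\to0$ as $r\to0$, for every $x'\in B(x,R/2)$.
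The rectifiable set $J_u$ has density one at $\Hn$-almost all of its points, and so
$\Hn(J_u\cap B(x,R/2))=0$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $A$ be a coefficient. Suppose that $\Hn$-almost every point of $\Om$ has an open neighborhood in which
$A$ satisfies the decay condition. Then for every $g\in L^\infty(\Om)$, every weak minimizer $u$ for $(A,g)$
satisfies $\Hn(K_u\setminus J_u)=0$, and $(K_u,u)$ is a strong minimizer.
\end{theorem}

\begin{proof}
Let $U\subset\Om$ be an open set in which the decay condition holds. By Proposition
\ref{prop:eps regularity} and \eqref{eq:no jump},
\[
\liminf_{R\to0}R^{1-n}E_A(u,B(x,R))\ge\eps_0\quad\text{for all }x\in K_u\cap U.
\]
Let $D:=K_u\cap U\setminus J_u$. Since $E_A(u,\cdot)$ is a finite measure, the density theorem
\cite[Theorem 2.56]{AFP} gives $\eps_0\Hn(D)\le CE_A(u,D)<\infty$. In particular $|D|=0$. As $D$ does not
meet $J_u$, we get $E_A(u,D)=0$, and hence $\Hn(D)=0$. Countably many such sets $U$ cover $\Hn$-almost all
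of $\Om$, which proves the first claim. The second follows from Lemma \ref{lem:weak strong}.
\end{proof}

\begin{remark}
Proposition \ref{prop:eps regularity} with $\mu=0$ applies to local minimizers of $E_A$, and so to the
interior of fracture problems with boundary conditions. It yields a lower density bound for the
full energy. We do not claim such a bound for $\Hn(J_u\cap B(x,R))$ alone.
\end{remark}

\section{Dense jump sets}\label{sec:dense}

We now turn a failure of the decay condition into data that force a jump to appear in a prescribed
ball.

Multiplying an $A$-harmonic function by a smooth cutoff function does not in general produce a bounded
source term, since $A$ is only measurable. We correct the product by duality.

\begin{lemma}\label{lem:cutoff}
Let $B=B(x,R)\subset\Om$ and let $v\in W^{1,2}(B)$ be $A$-harmonic. Then there is $z\in W^{1,2}(\Om)$ such that
$z=0$ outside $\frac34B$, $\nabla z=\nabla v$ in $\frac14B$, and $f:=-\dive(A\nabla z)$ is a bounded function, with
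\[
\Vert z\Vert_{L^\infty}+R^2\Vert f\Vert_{L^\infty}\le CR^{1-n/2}\Vert\nabla v\Vert_{L^2(B)}.
\]
\end{lemma}

\begin{proof}
We can assume that $B=B_1$, that $v$ has mean zero, and that $\Vert\nabla v\Vert_{L^2(B)}=1$. Equip
$W_0^{1,2}(B)$ with the inner product $a(\xi,\zeta):=\int_BA\nabla\xi\cdot\nabla\zeta\,dy$. Let
$D:=B_{3/4}\setminus\overline{B_{1/4}}$, and let $V$ be the orthogonal complement of $W_0^{1,2}(D)$. Thus $V$
consists of the functions in $W^{1,2}_0(B)$ that are $A$-harmonic in $D$.

Fix $\chi\in C_c^\infty(B_{5/8})$ with $\chi=1$ in $B_{3/8}$. Testing the equation for $v$ with $\chi\zeta$ gives
\[
a(\chi v,\zeta)=\int_B\big(v\,A\nabla\chi\cdot\nabla\zeta-\zeta\,A\nabla v\cdot\nabla\chi\big)\,dy
\quad\text{for }\zeta\in W_0^{1,2}(B).
\]
If $\zeta\in V$, then Caccioppoli's inequality and the interior supremum bound control the $W^{1,2}$ norm of
$\zeta$ in $B_{5/8}\setminus\overline{B_{3/8}}$ by $C\Vert\zeta\Vert_{L^1(D)}$. Hence
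$|a(\chi v,\zeta)|\le C\Vert\zeta\Vert_{L^1(D)}$ for $\zeta\in V$. By the Hahn--Banach theorem, there is a
function $f$, vanishing outside $D$, such that $\Vert f\Vert_{L^\infty}\le C$ and
\[
a(\chi v,\zeta)=\int_Bf\zeta\,dy\quad\text{for all }\zeta\in V.
\]
Let $z\in W_0^{1,2}(B)$ solve $-\dive(A\nabla z)=f$. Then $\Vert z\Vert_{L^\infty}\le C$. Moreover, $z-\chi v$ is
orthogonal to $V$, and so it belongs to $W_0^{1,2}(D)$. It follows that $z=v$ in $B_{1/4}$ and $z=0$ in
$B\setminus B_{3/4}$. We extend $z$ by zero.
\end{proof}

For a ball $B\subset\Om$, let $\cC(B)$ be the set of pairs $(A,g)$, with $A$ a coefficient and
$g\in L^\infty(\Om)$, for which \emph{some} weak minimizer belongs to $W^{1,2}(B)$. By \eqref{eq:no jump},
if $(A,g)\notin\cC(B)$, then $K_u$ meets $B$ for \emph{every} weak minimizer $u$. Note also that
$\cC(B)\subset\cC(B')$ when $B'\subset B$.

\begin{lemma}\label{lem:closedness}
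Let $(A_j,g_j)\in\cC(B)$. If $A_j\to A$ in $L^1$, $g_j\to g$ in $L^2$, and
$\sup_j\Vert g_j\Vert_{L^\infty}<\infty$, then $(A,g)\in\cC(B)$.
\end{lemma}

\begin{proof}
Take weak minimizers $u_j$ for $(A_j,g_j)$ that belong to $W^{1,2}(B)$. They are uniformly bounded, and so
are their energies, by comparison with zero. Along a subsequence, \eqref{eq:compactness} holds and
$A_j\to A$ a.e. Then $u\in W^{1,2}(B)$, and $A_j^{1/2}\nabla u_j\rightharpoonup A^{1/2}\nabla u$ in $L^2$. Hence
for every $w$ with $\cF_{A,g}(w)<\infty$,
\[
\cF_{A,g}(u)\le\liminf_{j\to\infty}\cF_{A_j,g_j}(u_j)\le\lim_{j\to\infty}\cF_{A_j,g_j}(w)=\cF_{A,g}(w),
\]
where the last step uses dominated convergence. Thus $u$ is a weak minimizer for $(A,g)$.
\end{proof}

\begin{proposition}\label{prop:perturbation}
Let $B=B(x,R)\subset\Om$ and $M,\delta>0$. There is a number $N$, depending only on
$n,\lambda,\Lambda,\beta,\gamma,\Om,R,M,\delta$, with the following property. Suppose that $A$ is a coefficient
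for which some $A$-harmonic $v\in W^{1,2}(B)$ and some $r\in(0,R)$ satisfy
\begin{equation}\label{eq:bad}
\int_{B(x,r)}|\nabla v|^2\,dy>N\Big(\frac rR\Big)^{n-1}\int_B|\nabla v|^2\,dy.
\end{equation}
Then for every $g\in C(\overline\Om)$ with $\Vert g\Vert_{L^\infty}\le M$ there is $g'\in C(\overline\Om)$ such that
$\Vert g'-g\Vert_{L^\infty}\le\delta$ and $(A,g')\notin\cC(B)$.
\end{proposition}

\begin{proof}
Multiplying $v$ by a constant, we can assume that $\Vert\nabla v\Vert_{L^2(B)}=\tau$ for a number $\tau>0$ of
our choice. Take $z$ and $f$ from Lemma \ref{lem:cutoff}, and let
\[
g_0:=z+f/\gamma.
\]
By that lemma we can fix $\tau$, independently of $A$ and $v$, so that $\Vert g_0\Vert_{L^\infty}\le\delta$.
Let $C_1=C_1(M+\delta)$ be the constant in \eqref{eq:upper}, and let
$N:=\max\{4^{n-1},4C_1R^{n-1}\tau^{-2}\}$. Then \eqref{eq:bad} implies that $r<R/4$, and so
\begin{equation}\label{eq:z large}
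\int_{B(x,r)}|\nabla z|^2\,dy>4C_1r^{n-1}.
\end{equation}

We claim that $(A,g)$ and $(A,g+g_0)$ cannot both belong to $\cC(B)$. Let $\mathcal W$ be the set of functions
$w\in\SBV(\Om)\cap L^2(\Om)$ with $E_A(w,\Om)<\infty$ that belong to $W^{1,2}(B)$. The map $w\mapsto w+z$ is a
bijection of $\mathcal W$, and it changes jump sets only by $\Hn$-null sets. Since $z$ has compact support in
$B$, we have $\int_\Om A\nabla z\cdot\nabla w\,dy=\int_\Om fw\,dy$ for $w\in\mathcal W$. Also,
$(w+z)-(g+g_0)=w-g-f/\gamma$. Expanding the squares, we get
\[
\cF_{A,g+g_0}(w+z)-\cF_{A,g}(w)=\int_\Om\big(A\nabla z\cdot\nabla z+2fg+f^2/\gamma\big)\,dy,
\]
which does not depend on $w\in\mathcal W$.

Suppose that the claim is false, and let $u\in\mathcal W$ be a weak minimizer for $(A,g)$. By the above
identity, $u+z$ minimizes $\cF_{A,g+g_0}$ in $\mathcal W$. As $\mathcal W$ contains a weak minimizer for
$(A,g+g_0)$, the function $u+z$ is itself such a minimizer. Thus both $u$ and $u+z$ satisfy
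\eqref{eq:upper}. This contradicts \eqref{eq:z large} and proves the claim.

If $(A,g)\notin\cC(B)$, we take $g'=g$. Otherwise $(A,g+g_0)\notin\cC(B)$. The mollifications of $g_0$ are
bounded by $\delta$ and converge to $g_0$ in $L^2$. By Lemma \ref{lem:closedness}, we can take $g'$ to be
the sum of $g$ and a sufficiently fine mollification of $g_0$.
\end{proof}

Consider first a fixed coefficient $A$. We call $x\in\Om$ \emph{supercritical} if some function $v$ that is
$A$-harmonic near $x$ satisfies
\[
\limsup_{r\to0}r^{1-n}\int_{B(x,r)}|\nabla v|^2\,dy=\infty.
\]
By the Caccioppoli, Poincar\'e, and supremum estimates, this means that $v$ is not $1/2$-H\"older
continuous at $x$. Let $\Sigma_A$ be the closure in $\Om$ of the set of supercritical points.
Below, $\mathcal B$ denotes the countable family of balls in $\Om$ with rational centers and radii.

\begin{theorem}\label{thm:fixed}
Let $A$ be a coefficient. There is a residual set of data $g\in C(\overline\Om)$ for which every weak minimizer
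$u$ satisfies $\Sigma_A\subset K_u$. If such a datum satisfies
$\gamma\int_\Om g^2\,dx<\beta\Hn(\Sigma_A)$, then it has no strong minimizer. In particular, data without a
strong minimizer exist whenever $\Hn(\Sigma_A)>0$.
\end{theorem}

\begin{proof}
Suppose that $B\in\mathcal B$ meets $\Sigma_A$. Then $B$ contains a supercritical point $x$, and for a small ball
$B(x,R)\subset B$, the condition \eqref{eq:bad} can be met for every $N$. By Lemma \ref{lem:closedness} and
Proposition \ref{prop:perturbation}, the set $\{g\in C(\overline\Om):(A,g)\in\cC(B)\}$ is closed and nowhere
dense. If $g$ lies in none of these countably many sets, then $K_u$ meets every such $B$, for every weak
minimizer $u$. Since $K_u$ is relatively closed, $\Sigma_A\subset K_u$.

If $(K,u)$ is a strong minimizer for such a datum, then $\Sigma_A\subset K$ by Lemma \ref{lem:weak strong}.
Therefore
\[
\beta\Hn(\Sigma_A)\le\cG_{A,g}(K,u)\le\cG_{A,g}(\emptyset,0)=\gamma\int_\Om g^2\,dx.
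\]
The last claim follows because residual sets are dense.
\end{proof}

Allowing the coefficient to vary as well, we arrive at the main result.

\begin{theorem}\label{thm:dichotomy}
Let $\cS\subset\cM(\lambda,\Lambda)$ be nonempty and compact. Then the following are equivalent:
\begin{enumerate}[{(1)}]
\item $\cS$ is $\frac12$-regular.
\item For all $A\in\cA(\cS)$ and $g\in L^\infty(\Om)$, every weak minimizer $u$ satisfies
$\Hn(K_u\setminus J_u)=0$.
\item For all $A\in\cA(\cS)$ and $g\in C(\overline\Om)$, there is a strong minimizer.
\end{enumerate}
If these conditions fail, then for a residual set of pairs $(A,g)\in\cA(\cS)\times C(\overline\Om)$, every weak
minimizer has a jump set that is dense in $\Om$, and there is no strong minimizer.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:closed}, (1) implies (2), and by Lemma \ref{lem:weak strong}, (2) implies (3). It
remains to assume that (1) fails and to prove the last assertion, since this shows that (3) fails.

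Fix $B\in\mathcal B$. By Lemma \ref{lem:closedness}, the set $\cC(B)\cap(\cA(\cS)\times C(\overline\Om))$ is
closed. To see that it has empty interior, take $(A,g)\in\cA(\cS)\times C(\overline\Om)$ and $\delta>0$. Choose
a ball $B'\subset B$ so small that any two elements of $\cA(\cS)$ that agree outside $B'$ are at distance less
than $\delta$. Let $N$ be given by Proposition \ref{prop:perturbation} for $B'$, $\delta$, and
$M=\Vert g\Vert_{L^\infty}+1$.

Since $\cS$ is not $\frac12$-regular, some $\cS$-valued coefficient violates \eqref{eq:decay} with $C_0=N$ in
some ball. After a translation and a dilation, we can assume that this ball is $B'$. Let $A'\in\cA(\cS)$ agree
with that coefficient in $B'$ and with $A$ elsewhere. Proposition \ref{prop:perturbation} gives
$g'\in C(\overline\Om)$ with $\Vert g'-g\Vert_{L^\infty}\le\delta$ and $(A',g')\notin\cC(B')$. Then also
$(A',g')\notin\cC(B)$, as desired.

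Thus the pairs that belong to none of the sets $\cC(B)$, $B\in\mathcal B$, form a residual set. For such a
pair, every weak minimizer has $K_u=\Om$. By Lemma \ref{lem:weak strong}, a strong minimizer $(K,u)$ would have
$K=\Om$, and hence infinite energy.
\end{proof}

\section{The critical ellipticity ratio}\label{sec:ratio}

It remains to decide which sets $\cS$ are $\frac12$-regular. This is a question about linear equations, and
the following facts are classical. The estimates are those of Piccinini and Spagnolo \cite{PS}, and the
examples go back to \cite{Me} and \cite{Ke,PS}. We include the computations because the endpoint cases
matter here.

\begin{proposition}\label{prop:linear}
Let $\kappa:=\Lambda/\lambda$.
\begin{enumerate}[{(1)}]
\item If $\kappa\le4/(n-1)$, then $\cM(\lambda,\Lambda)$ is $\frac12$-regular.
\item If $\kappa>4(n-1)/(2n-3)$, then $\cM(\lambda,\Lambda)$ is not $\frac12$-regular.
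\item Let $n=2$, and let $\cS$ be a compact set with
\begin{equation}\label{eq:isotropic}
\{\lambda I,\Lambda I\}\subset\cS\subset\{aI:\lambda\le a\le\Lambda\}.
\end{equation}
Then $\cS$ is $\frac12$-regular if and only if $\kappa\le3+2\sqrt2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v\in W^{1,2}(B_R)$ be $A$-harmonic and let $D(r):=\int_{B_r}A\nabla v\cdot\nabla v\,dx$. Denote by $\nu$
the outer normal of $B_r$, and by $\xi_T$ the tangential part of a vector $\xi$. For a.e.\ $r<R$ and every
$c\in\R$,
\begin{equation}\label{eq:green}
D(r)=\int_{\partial B_r}(v-c)\,A\nabla v\cdot\nu\,d\Hn.
\end{equation}

\noindent$(1)$: Given $\xi\in\R^n$, write $\xi=\xi'+t\nu$ with $A\xi'\cdot\nu=0$. Then $\xi'_T=\xi_T$, and so
\[
A\xi\cdot\xi=A\xi'\cdot\xi'+\frac{(A\xi\cdot\nu)^2}{A\nu\cdot\nu}
\ge\lambda|\xi_T|^2+\Lambda^{-1}(A\xi\cdot\nu)^2.
\]
By this inequality, \eqref{eq:green}, and the Poincar\'e inequality on the sphere,
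\[
D(r)\le\frac r{\sqrt{n-1}}\Vert(\nabla v)_T\Vert_{L^2(\partial B_r)}
\Vert A\nabla v\cdot\nu\Vert_{L^2(\partial B_r)}\le\frac{r\sqrt\kappa}{2\sqrt{n-1}}D'(r).
\]
If $\kappa\le4/(n-1)$, it follows that $r^{1-n}D(r)$ is nondecreasing. This gives \eqref{eq:decay} with
$C_0=\kappa$.

\medskip
\noindent$(2)$: Let $A(x):=\Lambda\,\nu\otimes\nu+\lambda(I-\nu\otimes\nu)$, where $\nu=x/|x|$. The function
$v(x)=|x|^{\alpha-1}x_1$ is $A$-harmonic if $\alpha>0$ solves $\alpha(\alpha+n-2)=(n-1)/\kappa$. Its energy in
$B_r$ is a constant multiple of $r^{n-2+2\alpha}$. The assumption on $\kappa$ says that $\alpha<1/2$, and so
\eqref{eq:decay} fails for every $C_0$.

\medskip
\noindent$(3)$: Let $\alpha:=\frac4\pi\arctan\kappa^{-1/2}$. Since $\tan(\pi/8)=\sqrt2-1$, we have
$\alpha\ge1/2$ if and only if $\kappa\le3+2\sqrt2$. The weighted Wirtinger inequality of \cite{PS} states that
if $a$ is measurable with $\lambda\le a\le\Lambda$, and $w\in W^{1,2}_{\loc}(\R)$ is $2\pi$-periodic with
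$\int_0^{2\pi}aw\,d\theta=0$, then
\[
\int_0^{2\pi}aw^2\,d\theta\le\alpha^{-2}\int_0^{2\pi}a(w')^2\,d\theta.
\]
For $A=aI$, we choose $c$ in \eqref{eq:green} to be the weighted mean of $v$ on $\partial B_r$, and obtain
$2\alpha D(r)\le rD'(r)$. Thus \eqref{eq:decay} holds with $C_0=\kappa$ if $\alpha\ge1/2$.

Conversely, let $a=\Lambda$ where $|x_2|<|x_1|$, and $a=\lambda$ elsewhere. Define
\[
w(\theta):=\begin{cases}
\cos\alpha\theta&\text{for }-\pi/4\le\theta\le\pi/4,\\
\sqrt\kappa\,\sin\big(\alpha(\pi/2-\theta)\big)&\text{for }\pi/4\le\theta\le3\pi/4,
\end{cases}
\]
and extend $w$ by $w(\theta+\pi)=-w(\theta)$. Since $\tan(\alpha\pi/4)=\kappa^{-1/2}$, both $w$ and $aw'$ are
continuous. Hence $r^\alpha w(\theta)$ is $aI$-harmonic, and it violates \eqref{eq:decay} for every $C_0$ if
$\alpha<1/2$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $n=2$. Suppose either that $\cS=\cM(\lambda,\Lambda)$ and $\kappa_*=4$, or that $\cS$ is a compact set
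satisfying \eqref{eq:isotropic} and $\kappa_*=3+2\sqrt2$.
\begin{enumerate}[{(1)}]
\item If $\Lambda/\lambda\le\kappa_*$, then for all $A\in\cA(\cS)$ and $g\in L^\infty(\Om)$, every weak minimizer
$u$ satisfies $\mathcal H^1(K_u\setminus J_u)=0$, and $(K_u,u)$ is a strong minimizer.
\item If $\Lambda/\lambda>\kappa_*$, then for a residual set of pairs $(A,g)\in\cA(\cS)\times C(\overline\Om)$,
every weak minimizer has a dense jump set, and there is no strong minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n=2$, the bounds in parts (1) and (2) of Proposition \ref{prop:linear} are both equal to $4$. Thus in
either case $\cS$ is $\frac12$-regular exactly when $\Lambda/\lambda\le\kappa_*$, and we apply
Theorems \ref{thm:closed} and \ref{thm:dichotomy}.
\end{proof}

The failure of existence is not caused by rough data, and it can be seen without a category argument.

\begin{example}\label{ex:explicit}
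Let $n=2$, $0<\alpha<1/2$, and $g(x)=x_1$. Let $F\subset\Om$ be a compact nowhere dense set with $|F|>0$.
Choose balls $B^j=B(p_j,r_j)$ whose closures are disjoint and contained in $\Om\setminus F$, such that every
point of $F$ is a limit of the centers $p_j$. With $\nu_j(x):=(x-p_j)/|x-p_j|$, let
\[
A:=\alpha^{-1}\nu_j\otimes\nu_j+\alpha(I-\nu_j\otimes\nu_j)\quad\text{in }B^j,
\]
and let $A:=I$ outside the balls. The ellipticity ratio $\alpha^{-2}$ can be any number greater than $4$.
We show that every weak minimizer $u$ has $|F\setminus K_u|=0$. By Lemma \ref{lem:weak strong}, it follows
that there is no strong minimizer.

Define the radial stretching
\[
\Psi(y):=p_j+\big(|y-p_j|/r_j\big)^{1/\alpha-1}(y-p_j)\quad\text{for }y\in B^j,
\]
and let $\Psi(y):=y$ elsewhere. This is a Lipschitz quasiconformal homeomorphism of $\Om$. Its Jacobian $J$
is bounded, and $D\Psi\,D\Psi^T=J\,(A\circ\Psi)$ a.e. In $U:=\Om\setminus K_u$ we have
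$\dive(A\nabla u)=\gamma(u-g)$. Quasiconformal maps preserve $W^{1,2}_{\loc}$, and so by a change of variables,
$v:=u\circ\Psi$ satisfies
\begin{equation}\label{eq:poisson}
\Delta v=\gamma J\,(v-g\circ\Psi)\quad\text{in }\Psi^{-1}(U).
\end{equation}
The right-hand side is bounded, so $v\in C^1\cap W^{2,2}_{\loc}$ there. If $p_j\in U$, then for small $r$,
\[
\int_{B(p_j,r)}A\nabla u\cdot\nabla u\,dx=\int_{B(p_j,\,r_j^{1-\alpha}r^\alpha)}|\nabla v|^2\,dy.
\]
Since $2\alpha<1$, this is compatible with \eqref{eq:upper} only if $\nabla v(p_j)=0$. By continuity,
$\nabla v=0$ on $F\cap U$, and therefore $\Delta v=0$ a.e.\ on $F\cap U$. On $F$ the map $\Psi$ is the identity
and $J=1$ a.e. Now \eqref{eq:poisson} gives $v=g$ a.e.\ on $F\cap U$, and hence $\nabla g=\nabla v=0$ a.e.\ on
$F\cap U$. As $\nabla g=(1,0)$, we conclude that $|F\cap U|=0$.
\end{example}

In dimension $n\ge3$, Theorem \ref{thm:dichotomy} identifies the critical ratio for the existence of strong
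minimizers with the critical ratio for the linear $C^{0,1/2}$ estimate, but our arguments do not determine
its value. By Proposition \ref{prop:linear}, it lies between $2$ and $8/3$ when $n=3$.

\begin{openproblem}
For $n\ge3$, which values of $\Lambda/\lambda$ make $\cM(\lambda,\Lambda)$ a $\frac12$-regular set?
\end{openproblem}

\begin{thebibliography}{LSSV2}

\bibitem{AFP}L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
Oxford University Press, New York, 2000.

\bibitem{BCP}A. Braides and V. Chiad\`o Piat,
\textit{Integral representation results for functionals defined on $SBV(\Omega;\R^m)$},
J. Math. Pures Appl. (9) 75 (1996), 595--626.

\bibitem{BL}D. Bucur and S. Luckhaus,
\textit{Monotonicity formula and regularity for general free discontinuity problems},
Arch. Ration. Mech. Anal. 211 (2014), 489--511.

\bibitem{CCS}F. Cagnetti, A. Chambolle, and L. Scardia,
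\textit{Korn and Poincar\'e-Korn inequalities for functions with a small jump set},
Math. Ann. 383 (2022), 1179--1216.

\bibitem{CCI}A. Chambolle, S. Conti, and F. Iurlano,
\textit{Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy},
J. Math. Pures Appl. (9) 128 (2019), 119--139.

\bibitem{CGP}A. Chambolle, A. Giacomini, and M. Ponsiglione,
\textit{Crack initiation in brittle materials},
Arch. Ration. Mech. Anal. 188 (2008), 309--349. See also arXiv:math/0510592.

\bibitem{CFI}S. Conti, M. Focardi, and F. Iurlano,
\textit{Existence of strong minimizers for the Griffith static fracture model in dimension two},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 455--474.

\bibitem{DMS}G. Dal Maso, J.-M. Morel, and S. Solimini,
\textit{A variational method in image segmentation: existence and approximation results},
Acta Math. 168 (1992), 89--151.

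\bibitem{Dea}F. Deangelis,
\textit{Solution of the Mumford-Shah conjecture},
preprint 2026, arXiv:2609.26732.

\bibitem{DCL}E. De Giorgi, M. Carriero, and A. Leaci,
\textit{Existence theorem for a minimum problem with free discontinuity set},
Arch. Rational Mech. Anal. 108 (1989), 195--218.

\bibitem{DF}C. De Lellis and M. Focardi,
\textit{Density lower bound estimates for local minimizers of the $2d$ Mumford-Shah energy},
Manuscripta Math. 142 (2013), 215--232.

\bibitem{FF}I. Fonseca and N. Fusco,
\textit{Regularity results for anisotropic image segmentation models},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 463--499.

\bibitem{FM}G. A. Francfort and J.-J. Marigo,
\textit{Revisiting brittle fracture as an energy minimization problem},
J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{FLS}M. Friedrich, C. Labourie, and K. Stinson,
\textit{Strong existence for free discontinuity problems in linear elasticity},
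arXiv:2402.09396.

\bibitem{FMT}N. Fusco, G. Mingione, and C. Trombetti,
\textit{Regularity of minimizers for a class of anisotropic free discontinuity problems},
J. Convex Anal. 8 (2001), 349--367.

\bibitem{GT}D. Gilbarg and N. S. Trudinger,
\textit{Elliptic partial differential equations of second order},
Springer-Verlag, Berlin, 2001.

\bibitem{Gu}W. Gustin,
\textit{Boxing inequalities},
J. Math. Mech. 9 (1960), 229--239.

\bibitem{HL}Q. Han and F. Lin,
\textit{Elliptic partial differential equations},
second edition, Courant Lecture Notes in Mathematics 1, American Mathematical Society, Providence, RI, 2011.

\bibitem{Ke}R. B. Kellogg,
\textit{On the Poisson equation with intersecting interfaces},
Applicable Anal. 4 (1974/75), 101--129.

\bibitem{LSSV1}C. Leone, G. Scilla, F. Solombrino, and A. Verde,
\textit{Regularity of minimizers for free-discontinuity problems with $p(\cdot)$-growth},
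arXiv:2303.01951.

\bibitem{LSSV2}C. Leone, G. Scilla, F. Solombrino, and A. Verde,
\textit{Strong existence for free-discontinuity problems with non-standard growth},
arXiv:2405.06625.

\bibitem{Me}N. G. Meyers,
\textit{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) 17 (1963), 189--206.

\bibitem{MS}D. Mumford and J. Shah,
\textit{Optimal approximations by piecewise smooth functions and associated variational problems},
Comm. Pure Appl. Math. 42 (1989), 577--685.

\bibitem{OAI}OpenAI,
\textit{Interior regularity of planar Mumford--Shah minimizers},
preprint 2026, github.com/openai/math.

\bibitem{PS}L. C. Piccinini and S. Spagnolo,
\textit{On the H\"older continuity of solutions of second order elliptic equations in two variables},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) 26 (1972), 391--402.

\end{thebibliography}
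\end{document}
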